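# A cut-and-paste proof that regular grammars capture the recognizable sets of graphs of tree-width 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bozga, Iosif and Zuleger showed that regular grammars define exactly the recognizable sets of trees, of series-parallel graphs and of graphs of tree-width at most 2, and that aperiodic grammars correspond to aperiodic recognizers. We give a short, self-contained proof for all these classes at once. The main observation is that two vertices cut a suitably reordered derivation in only boundedly many places. Recognizability follows by exchanging the pieces, and aperiodicity by repeating one. We also recover the effective doubly exponential bound on the recognizer.

## 1. Introduction

**Known results.** Theorem 1 below is the main theorem of Bozga, Iosif and Zuleger [1, Theorem 3]. They also construct recognizers of doubly exponential size. Their grammars descend from Courcelle's [3]. The equivalence for trees had been obtained through logic by Chimes, Iosif and Zuleger [4]. Doumane [5] gave regular expressions for tree-width 2, also through logic.

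For series-parallel graphs, the authors of [1] later constructed recognizers of size $2^{O(n^9)}$ from grammars of size $n$ [2]. That paper cites [1] for the converse direction and leaves tree-width 2 to future work. To my knowledge, [1] contains the only previous proof of the whole theorem.

**What is new.** The contribution is a simpler proof.

| Step | In [1] | Here |
|---|---|---|
| Recognizable ⇒ regular | Normal form, filtering theorem, refinement theorem, a universal grammar for each class | Take all true rules of bounded size; one induction |
| Regular ⇒ recognizable | Three algebras, given by 3, 10 and 15 inference rules and verified case by case | Count the places where a derivation is cut; exchange the pieces |
| Aperiodicity | Normal form and a cited lemma on power semigroups | One pumping argument |

The proof uses no logic, no block decomposition and no uniqueness of decompositions. It therefore also avoids a step of [1] that fails as written (Section 6). The logical results and the lower bound of [1], and the sharper bound of [2], are separate statements and are not reproved here.

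**Credit.** Cut-and-paste is the Myhill–Nerode method, used for graphs by Abrahamson and Fellows [6], among others. Reordering one decomposition so that it seldom crosses another is in the spirit of the Dealternation Lemma of Bojańczyk and Pilipczuk [7]. No result of these papers is used.

## 2. Definitions and statement

Graphs are finite, may have parallel edges, and are taken up to isomorphism. Edge labels come from a fixed finite alphabet. A graph has either one source, its root (*sort 1*), or an ordered pair of distinct sources (*sort 2*). Its edges and non-source vertices are its *inner elements*, and they form its *interior*.

We use the following operations, where $R$ and $R_i$ have sort 1.

- $0$ is a single root. The constants $b_{12}$ and $b_{21}$ are a single $b$-labelled edge between the two sources, in the indicated direction. We write $e$ for any such edge constant.
- $A\parallel B$ fuses the corresponding sources of two graphs of the same sort. We write $A^k$ for $k$ copies in parallel. The empty parallel composition of sort 1 is $0$.
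- $\circ(A,B,R)$, for $A,B$ of sort 2, fuses the second source of $A$, the first source of $B$ and the root of $R$ into an inner vertex. Its sources are the first of $A$ and the second of $B$.
- $A\rhd R$, for $A$ of sort 2, fuses the second source of $A$ and the root of $R$ into an inner vertex. Its root is the first source of $A$.
- $\mathrm{append}_b(R_1,\dots,R_m)$, for a label $b$ of arity $m+1\ge1$, adds a new root and a $b$-labelled hyperedge attached to it and to the roots of $R_1,\dots,R_m$, in this order.

A *regular grammar* has finitely many nonterminals, of *kinds* $X,Y$ (sort 1) and $P,S$ (sort 2). Letters indicate kinds, and $Q$ has kind $P$ or $S$. There are three types of rules.

- *Pump rules:* $X\to X\parallel Y^q$ and $P\to P\parallel S^q$, with $q\ge1$.
- *Base rules:* $X\to Y_1\parallel\dots\parallel Y_k$ with $k\ge0$, and $P\to S_1\parallel\dots\parallel S_k$ with $k\ge2$. Repetitions are allowed.
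- *Creating rules,* which depend on the class as follows.

| Class | Generated by | Creating rules |
|---|---|---|
| Trees $\mathcal T$ | $0,\ \parallel,\ \mathrm{append}_b$ | $Y\to\mathrm{append}_b(X_1,\dots,X_m)$ |
| Series-parallel $\mathcal{SP}$ | $b_{12},\ \parallel,\ A\circ B:=\circ(A,B,0)$ | $Q\to e,\ \ S\to P\circ Q$ |
| Disoriented $\mathcal{DSP}$ | the same and $b_{21}$ | $Q\to e,\ \ S\to P\circ Q$ |
| Tree-width 2, $\mathcal G_2$ | $0,\ b_{12},\ b_{21},\ \parallel,\ \circ,\ \rhd$ | $Q\to e,\ \ S\to\circ(P,Q,X),\ \ Y\to P\rhd X$ |

Some nonterminals of kinds $X,P,S$ are *axioms*. The language consists of the values of the ground terms derived from axioms. The *size* of a grammar is its number of symbols, with powers written out. The grammar is *aperiodic* if, for each pair $Z,W$ that has pump rules $Z\to Z\parallel W^q$, the exponents of these rules have greatest common divisor 1.

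A subset $L$ of a class is *recognizable* if $L=h^{-1}(h(L))$ for a sort-preserving homomorphism $h$ onto a finite algebra. That algebra is *aperiodic* if each element $a$ satisfies $a^{r+1}=a^r$ for some $r\ge1$.

**Theorem 1.** *A subset of $\mathcal T$, $\mathcal{SP}$, $\mathcal{DSP}$ or $\mathcal G_2$ is recognizable if and only if it is the language of a regular grammar. It is recognized by an aperiodic algebra if and only if it is the language of an aperiodic regular grammar.*

**Theorem 2.** *From a regular grammar of size $n$, such an algebra can be computed in time $2^{2^{O(n\log n)}}$. Hence inclusion of a context-free language in a regular one is in 2EXPTIME.*

For $\mathcal G_2$, the grammars of [1] have axioms of kind $X$ only, so the theorem there concerns sets of rooted graphs. It is the sort-1 case of Theorem 1, since for such a set any other axioms can be deleted. Proposition 8 confirms that the rooted graphs of $\mathcal G_2$ are the intended ones.

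Call a graph *prime* if it is a value of an operation other than $\parallel$ and $0$. Flattening the top of a term shows that every graph is a parallel composition of primes.

## 3. From recognizers to grammars

Give kinds to graphs as follows. All graphs of sort 1 have kind $X$. Primes have kind $Y$ or $S$, according to their sort. Edge constants, and parallel compositions of at least two primes of sort 2, have kind $P$. Thus every graph of sort 2 has kind $P$ or $S$.

In a prime $\circ(A,B,R)$ or $A\rhd R$, we may assume that $A$ has kind $P$. Otherwise $A=\circ(A_1,A_2,R')$, and we shrink the first argument using

$$\circ(\circ(A_1,A_2,R'),B,R)=\circ(A_1,\circ(A_2,B,R),R'),$$

$$\circ(A_1,A_2,R')\rhd R=A_1\rhd(R'\parallel(A_2\rhd R)).$$

The first identity with $R=R'=0$ covers $\mathcal{SP}$ and $\mathcal{DSP}$.

Let $h$ recognize $L$. Choose $r\ge2$ and $p\ge1$ such that $a^{r+p}=a^r$ for all elements $a$, taking $p=1$ if the algebra is aperiodic. Introduce a nonterminal $Z_a$ for each kind $Z$ and each element $a$ of the same sort. Take **every permitted rule that becomes a true equation when each $Z_a$ is read as $a$**, subject to two limits:

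- pump rules have exponent $p$;
- base rules contain each nonterminal fewer than $r+p$ times.

The axioms are the $X_a,P_a,S_a$ with $a\in h(L)$. This is a finite regular grammar, and it is aperiodic if $p=1$.

Since the rules are true, $Z_a$ derives only graphs of value $a$. It remains to show that each graph $G$ of kind $Z$ is derived from $Z_a$, where $a=h(G)$. We use induction on the size of the interior, treating kind $X$ last for each size.

If $Z$ is $Y$ or $S$, or if $G$ is an edge constant, apply the appropriate creating rule and the induction hypothesis.

Otherwise write $G$ as a parallel composition of primes, at least two if $Z=P$. If each value occurs fewer than $r+p$ times among them, apply a base rule and the induction hypothesis. If some value $b$ occurs at least $r+p$ times, delete $p$ primes of that value. The remaining graph still has value $a$, and it has kind $Z$ because $r\ge2$. Hence $a=a\parallel b^p$, so the corresponding pump rule is present. Apply it and the induction hypothesis. ∎

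## 4. From grammars to recognizers

### 4.1 It suffices to treat $\mathcal G_2$

Each of the other classes has an injection $\iota$ into $\mathcal G_2$ that preserves $\parallel$ and turns each operation into a fixed term. For $\mathcal{SP}$ and $\mathcal{DSP}$, it is the inclusion. For trees, it replaces each hyperedge by a star, using new labels $c^1,c^2,\dots$:

$$\iota(\mathrm{append}_b(R_1,\dots,R_m))=b_{12}\rhd\big((c^1_{12}\rhd\iota R_1)\parallel\dots\parallel(c^m_{12}\rhd\iota R_m)\big).$$

Substitute these terms into the creating rules, and give their proper subterms, other than nonterminals, fresh nonterminals. A regular grammar for $L$ becomes a regular $\mathcal G_2$-grammar for $\iota(L)$, of linear size and with the same pump rules. If $h$ recognizes $\iota(L)$, then $h\iota$ recognizes $L$, with the operations on its image given by the same terms. This preserves aperiodicity.

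So fix a regular $\mathcal G_2$-grammar of size $n$, with language $L$. A *context* $C$ is a term with one hole. For graphs of the same sort, put $A\equiv A'$ if

$$C[A]\in L\iff C[A']\in L\qquad\text{for every context }C.$$

This is a congruence, and $L$ is a union of its classes. We show that its quotient is finite, and aperiodic if the grammar is.

### 4.2 Derivations

In a term, each edge constant creates an edge, and each $\circ$ or $\rhd$ creates a vertex. Every inner element of the value is created exactly once, and each subterm denotes a subgraph.

Paths and connectivity refer to the undirected incidence graph, whose nodes are the vertices and the edges. We need two facts.

**(F1)** A path that leaves the interior of a subterm's graph does so through one of that graph's sources.

**(F2)** The interior of a prime is connected and adjacent to each of its sources.

The first holds because the operations fuse only sources. The second is clear for edges. For $\circ$ and $\rhd$, split the arguments into primes and use induction: each of these primes has the created vertex as a source, and each source of the result is a source of one of them.

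An *atom* is a nonterminal with one or two vertex names, according to its sort. An *instance* is a rule written with atoms, as follows.

- In a pump or base instance, all atoms carry the same tuple of vertices. It creates nothing.
- The instances $Y(u)\to P(u,v)\,X(v)$ and $S(u,w)\to P(u,v)\,Q(v,w)\,X(v)$ create the vertex $v$.
- The instance $Q(u,w)\to e$ has no atoms on the right. It creates an edge between $u$ and $w$, with the label and direction of $e$.

A *link* joins an atom on the right of one instance to an equal atom on the left of another. A right-hand atom without a link is *open*. A *derivation of $G$* is a finite tree of linked instances such that:

1. no atom is open;
2. the top atom is an axiom carrying the sources of $G$;
3. the instances create each inner element of $G$ exactly once, and nothing else.

**Lemma 3.** *A graph is in $L$ if and only if it has a derivation.*

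*Proof.* Given a parse tree of a term with value $G$, label each nonterminal with the sources of its subterm. This is a derivation.

Conversely, the rules in a derivation of $G$ derive a term, with some value $H\in L$. Map the sources of $H$ to those of $G$. Map the element created by each symbol of the term to the element created by the corresponding instance. By condition 3, this is a bijection. By induction from the top, it sends the sources of each subterm to the vertices of the corresponding atom. At the edge instances, this says that it is an isomorphism. ∎

Fix a derivation of $G$, and regard its top atom as linked to a dummy instance $\top$. Let $x$ be an inner element or $\top$. Each atom on the right of the instance of $x$ starts a *bundle owned by $x$*: follow links downwards through pump and base instances, and stop at creating instances. The elements created there are the *members* of the bundle and are *children* of $x$.

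Each link lies in exactly one bundle. An inner element owns at most three bundles, and $\top$ owns one. The child relation makes the inner elements and $\top$ into a tree. Write $G_y$ for the prime subgraph derived at the instance that creates $y$. The shapes of the rules give two more facts.

**(F3)** The interior of $G_y$ consists of $y$ and its descendants. Each source of $G_y$ is a source of $G$ or a proper ancestor of $y$. The parent of $y$, unless it is $\top$, is one of these sources.

**(F4)** A bundle starting with an $S$-atom has exactly one member. A bundle starting with a $P$-atom has at least two members, or its only member is an edge.

### 4.3 Two vertices cut few links

Let $U$ be a set of at most two vertices of $G$. Write $x\sim y$ if some path from $x$ to $y$, ends included, avoids $U$. Call an inner element $x$ *special* if it has a child $y$ with $x\not\sim y$. Call $\top$ special too.

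**Lemma 4.** *The special elements own at most 25 bundles.*

*Proof.* Say that a bundle *forks* if it has two members $y$ for which the interior of $G_y$ meets $U$. At most one bundle forks, because the branches leading to the two vertices of $U$ part only once. If a bundle starting with $P(u,v)$ does not fork, then by (F4) it has a member $y$ such that the interior of $G_y$ avoids $U$. By (F2), we then have $u\sim v$, provided $u,v\notin U$.

Call a vertex an *obstacle* if it is in $U$ or owns the forking bundle. There are at most three obstacles. Join each inner vertex that owns an $S$-bundle to the member of that bundle. This partitions the inner elements into descending paths, which we call *chains*.

Let $x\notin U$ be an inner vertex with a child $y\not\sim x$. We claim that $y$ is an obstacle or the top of a chain containing one. By (F3), $x$ is a source of $G_y$, so $y$ is not an edge. There are two cases.

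- Suppose $x$ is the first or only source of $G_y$. Then $y$ owns a bundle starting with $P(x,y)$. Since $x\not\sim y$, the vertex $y$ is an obstacle.
- Suppose $x$ is the second source. An $S$-bundle of $x$ has $x$ as its first source, so $y$ is the top of its chain. All left atoms along this chain have $x$ as second source. Consecutive vertices of the chain are the two sources of a $P$-bundle owned by the lower one. The last vertex is joined to $x$ by an edge or by a $P$-bundle that it owns. If the chain had no obstacle, we would get $y\sim x$.

This proves the claim, so there are at most six such $y$. Counting their parents and the vertices of $U$, at most eight inner elements are special. Together with $\top$, they own at most $3\cdot8+1$ bundles. ∎

A set of instances *cuts* a link if it contains exactly one end of that link.

**Lemma 5.** *Let $t$ be any term whose value $G$ is in $L$. Then $G$ has a derivation in which, for every subterm $s$ of $t$, some set $F_s$ of instances creates exactly the interior of the graph of $s$ and cuts at most $50n$ links.*

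*Proof.* Order the inner elements of $G$ by the positions of their creating symbols in the written term $t$. The interior of each subterm is then an interval.

Take any derivation. The pump instances of a bundle form a path and have the same left atom, so they may be permuted. Make the instances of each pump rule consecutive. The members produced by these instances all have the same left atom, so their subderivations may also be permuted. Put these members in increasing order along the path. Do this in every bundle.

Now *assign* each creating instance to the element it creates, each pump instance to the first member it produces, and each base instance to the owner of its bundle. Let $F_s$ consist of the instances assigned to the interior of $s$. Let $U$ be the set of sources of $s$.

By (F1), a non-special element and its children are either all in the interior of $s$ or all outside it. Hence no link in its bundles is cut. By Lemma 4, it suffices to show that any one bundle has at most $2n$ cut links.

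Consider the instances in this bundle of one pump rule, with exponent $q$. Their members are sorted, and the interior of $s$ is an interval. So at most two of these instances produce members both inside and outside the interval, which accounts for at most $2q$ cut links to members. At most two links between consecutive instances are cut. There are two further links, above the first instance and below the last. The total $2q+4$ is at most twice the size of the rule.

A base instance has no more links than its rule has symbols. A bundle with neither pump nor base instances has just one link. Summing over the rules gives at most $2n$. ∎

### 4.4 The quotient is finite

A *fragment* for a graph $A$ is a finite forest of linked instances that creates each inner element of $A$ exactly once, and nothing else. Its atoms may mention vertices outside $A$. Its *interface* records:

- for each tree of the forest, its top atom and its list of open atoms;
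- the tuple of sources of $A$;
- a mark on each recorded vertex that is inner in $A$.

Interfaces are taken up to bijective renaming of vertices. An interface is *small* if it lists at most $50n$ atoms. A small interface involves $O(n)$ vertices, so there are $2^{O(n\log n)}$ small interfaces. Let $\Pi(A)$ be the set of small interfaces of fragments for $A$.

**Lemma 6.** *If $A$ and $A'$ have the same sort and $\Pi(A)=\Pi(A')$, then $A\equiv A'$.*

*Proof.* Suppose $C[A]\in L$, and choose a term $s$ for $A$. Lemma 5, applied to $C[s]$, gives a derivation of $C[A]$ containing a fragment $F=F_s$ for $A$ with a small interface. Choose a fragment $F'$ for $A'$ with the same interface.

Rename $A'$ and $F'$ so that the two interfaces are literally equal and all their other elements are fresh. Then $A'$ has the same sources as $A$, and each of its inner vertices is either fresh or inner in $A$. So replacing the interior of $A$ by that of $A'$ turns $C[A]$ into $C[A']$.

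In the derivation, replace each tree of $F$ by the corresponding tree of $F'$. The top and open atoms match, so the result is a tree with the same top atom and no open atoms. It creates each inner element of $C[A']$ exactly once, and nothing else. By Lemma 3, $C[A']\in L$. The converse is symmetric. ∎

Thus $\equiv$ has at most $2^{2^{O(n\log n)}}$ classes, and $L$ is recognizable.

### 4.5 Aperiodicity

**Lemma 7.** *Suppose that the grammar is aperiodic, $A$ is prime, $m>25(n+2)$ and $C[A^m]\in L$. Then $C[A^{m'}]\in L$ for all sufficiently large $m'$.*

*Proof.* Take a derivation of $C[A^m]$. Let $U$ be the set of common sources of the $m$ copies of $A$. By (F1) and (F2), their interiors $D_1,\dots,D_m$ are classes of $\sim$. Choose $y_i\in D_i$ with no proper ancestor in $D_i$. Its parent is special, so all the $y_i$ lie in at most 25 bundles.

In each bundle, at most $n$ members are not produced by pump instances, and at most two members $y$ have a vertex of $U$ in the interior of $G_y$. Hence some $y=y_i$ is produced by an instance of a pump rule $Z\to Z\parallel W^q$, and the interior of $G_y$ avoids $U$.

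By (F2), this interior is contained in $D_i$. By (F3), no source of $G_y$ is in $D_i$. Since $D_i$ is connected, (F1) shows that the interior is all of $D_i$. The sources of $G_y$ are then exactly the vertices adjacent to $D_i$ from outside. So $G_y$ is the $i$-th copy of $A$, up to the order of its sources.

Just above this pump instance we may insert an instance of any rule $Z\to Z\parallel W^{q'}$, together with $q'$ fresh copies of the subderivation of $G_y$. This adds $q'$ parallel copies of $A$, and it can be repeated. The available exponents have greatest common divisor 1, so every sufficiently large integer is a sum of them. ∎

Let $A$ be prime. Since the quotient is finite, there are $m>25(n+2)$ and $p\ge1$ with $A^{m+p}\equiv A^m$. If either $C[A^m]$ or $C[A^{m+1}]$ is in $L$, Lemma 7 puts both $C[A^{m+jp}]$ and $C[A^{m+1+jp}]$ in $L$ for large $j$. Then both $C[A^m]$ and $C[A^{m+1}]$ are in $L$. Hence $A^m\equiv A^{m+1}$.

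Every graph is a parallel composition of primes, and $\parallel$ is associative and commutative. So $G^m\equiv G^{m+1}$ for every graph $G$ and all large $m$. The quotient is aperiodic, and Theorem 1 is proved. ∎

## 5. Computing the recognizer

To prove Theorem 2, we build a nondeterministic bottom-up tree automaton that accepts *all* terms with value in $L$. Its states are the small interfaces. A state is final if it describes a single tree with no open atoms, whose top atom is an axiom carrying the sources.

For an operation $f$, include the transition $f(I_1,\dots,I_k)\to I$ whenever the small interface $I$ can be obtained as follows.

1. Give distinct names to the sources of the result of $f$ and to the vertex it creates, if any. Rename each $I_i$ so that its sources are those prescribed by $f$. The marked sets of the $I_i$ must be disjoint from each other and from the vertices just named.
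2. Add at most six instances, which together create exactly what $f$ creates.
3. Link some open atoms to equal top atoms, keeping a forest. Read off its interface $I$, marking the vertices that were marked in some $I_i$ or are created by $f$.

Since $k\le3$, only $O(n)$ atoms and names are involved. All transitions can therefore be listed in time $2^{O(n\log n)}$.

*Soundness.* If a term reaches $I$, then its value has a fragment with interface $I$. Indeed, by induction take fragments for the arguments, rename them as in step 1 with all unrecorded elements fresh, and perform steps 2 and 3. By Lemma 3, accepted terms have values in $L$.

*Completeness.* Let $t$ have its value in $L$, and take the sets $F_s$ from the proof of Lemma 5. Enlarge $F_t$ to the whole derivation by adding the base instance assigned to $\top$, if there is one. Label each subterm $s$ with the interface of $F_s$. The label of $t$ is final.

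For $s=f(s_1,\dots,s_k)$, the set $F_s$ is the disjoint union of the $F_{s_i}$ and at most six further instances. These are at most one creating instance, one pump instance and three base instances, plus the extra one when $s=t$.

It remains to check that step 3 loses no mark. Suppose $v$ is inner in $s_i$ and is recorded in the interface of $F_s$. Then some instance outside $F_s$ mentions $v$. Going upwards from it, every link carries $v$ until we reach the instance creating $v$, which lies in $F_{s_i}$. One of these links is cut by $F_{s_i}$, so $v$ is recorded and marked in its interface. The labelling is therefore an accepting run.

Now determinize and minimize the automaton, sort by sort. These standard constructions take exponential and polynomial time, respectively [8]. Two terms reach the same state exactly when no context distinguishes them, that is, when their values are $\equiv$-equivalent. We have thus computed the quotient algebra in time $2^{2^{O(n\log n)}}$. Section 4.1 transfers this to the other classes.

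Finally, given any context-free grammar over the operations of the class, compute by fixed-point iteration the set of values in this algebra derived by each nonterminal. Inclusion in $L$ holds exactly when the axioms derive only accepting values. This takes doubly exponential time. ∎

## 6. Two remarks on $\mathcal G_2$

**The graphs of the class.** For completeness, we check that $\mathcal G_2$ contains the intended graphs. The argument is the classical series-parallel reduction; compare Doczkal and Pous [9].

**Proposition 8.** *The graphs of sort 1 in $\mathcal G_2$ are exactly the connected, loopless rooted graphs with binary edges and tree-width at most 2.*

*Proof.* Values of terms are connected and loopless. A term is itself a tree decomposition of width at most 2: the bag of a subterm holds its sources and the vertex created by its top symbol, if any.

Conversely, let $H$ be such a graph. Replace each edge by a graph of $\mathcal G_2$ of sort 2, and attach one of sort 1 at each vertex. We show by induction on the number of vertices of $H$ that the result is in $\mathcal G_2$. The graphs of sort 2 are closed under exchanging the sources, by induction on terms. So we may ignore directions in $H$, and merge parallel edges using $\parallel$. The case of one vertex is trivial.

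Otherwise, root a tree decomposition of width at most 2 at a bag containing the root of $H$. Choose a non-root vertex $v$ whose highest bag is deepest. That bag contains all neighbours of $v$, so $v$ has one or two neighbours. If it has one, absorb $v$ into the graph attached to that neighbour, using $\rhd$ and $\parallel$. If it has two, replace $v$ and its edges by a single edge, using $\circ$. Either step contracts an edge of $H$, which does not increase tree-width, so induction applies. ∎

**Why uniqueness of decompositions was avoided.** The operation $\rhd$ forgets which vertex was the second source. For example,

$$\big(a_{12}\parallel\circ(b_{12},c_{12},0)\big)\rhd0\;=\;\big(b_{12}\parallel\circ(a_{12},c_{21},0)\big)\rhd0 .$$

In the arXiv version of [1], the proof that the profile map is a homomorphism assumes that a derivation of $A\rhd R$ splits into derivations of $A$ and of $R$. Take the regular grammar that derives only the left-hand term above. The first argument on the right then has empty profile, so the rule of [1] for $\rhd$ returns the empty profile. Yet the triangle is derivable, so its profile is nonempty. That step therefore fails as written, although the theorem is true. Lemma 5 needs no such assumption, since it applies to an arbitrary term for the graph.
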